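\documentclass[10pt]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\scal}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title[Non-smooth Riemannian submersions]{Non-smooth Riemannian submersions between compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
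We show that a Riemannian submersion between compact smooth Riemannian manifolds need not be smooth, answering a question of Lytchak and Wilking. Every closed Riemannian manifold is the base of such an example, with any prescribed finite order of differentiability. There are real analytic, simply connected examples with positive Ricci curvature and almost non-negative sectional curvature. On the torus, there are examples that are not smooth on any open set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Regularity of Riemannian submersions}

A distance-preserving bijection between smooth Riemannian manifolds is smooth, by the theorem of Myers and Steenrod. Riemannian submersions also have a purely metric description. Following Berestovskii \cite{Ber87}, a map between metric spaces is called a \emph{submetry} if the image of every ball is the ball of the same radius around the image of its center. Submetries correspond to decompositions into equidistant closed subsets, see \cite{KL22} for their structure theory.

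Berestovskii and Guijarro \cite{BG00} proved that the submetries between complete smooth Riemannian manifolds are exactly the Riemannian submersions of class $C^1$, and that these are automatically of class $C^{1,1}$. They found a non-compact example which is not $C^2$, and conjectured that non-negative sectional curvature implies smoothness. One motivation was the Sharafutdinov retraction onto the soul, which is now known to be smooth, see \cite{Wil07}.

Lytchak and Wilking \cite[Theorem 1.1]{LW24} proved this conjecture when the total space is compact. They pointed out that no example was known to show that their theorem needs a curvature assumption at all, and asked, in the Introduction of \cite{LW24}, whether there are non-smooth Riemannian submersions between \emph{compact} smooth Riemannian manifolds.

We answer this question affirmatively. In fact, no assumption on the base alone can guarantee smoothness, nor can any finite amount of a priori regularity. Throughout the paper, \emph{smooth} means $C^\infty$, \emph{closed} manifolds are compact, connected and without boundary, all Riemannian metrics are smooth, and Riemannian submersions are only assumed to be $C^1$.

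\begin{maintheorem}
\label{MT:base}
Let $B$ be a closed Riemannian manifold of dimension $n\geq 1$, and let $k\geq 1$ be an integer. Then there is a closed Riemannian manifold $M$ of dimension $2n$, and a Riemannian submersion $P:M\to B$ of class $C^{k,1}$, none of whose fibers is a $C^{k+1}$ submanifold. In particular $P$ is not of class $C^{k+1}$. If $B$ is real analytic, then $M$ may be taken to be real analytic.
\end{maintheorem}

The case $k=1$ shows that the regularity theorem of \cite{BG00} is optimal for compact manifolds, over every base.

\subsection*{The role of curvature}

When the base has continuous symmetries, examples can be found arbitrarily close to a Riemannian product.

\begin{maintheorem}
\label{MT:product}
Let $(B,g_B)$ and $(F,g_F)$ be closed Riemannian manifolds of positive dimension, assume that $B$ has a non-zero Killing field, and let $k\geq 1$. Then every $C^\infty$-neighborhood of the product metric on $B\times F$ contains a metric $g$ that admits a Riemannian submersion $(B\times F,g)\to (B,g_B)$ of class $C^{k,1}$ but not $C^{k+1}$. If $B$ and $F$ are real analytic, then $g$ may be taken to be real analytic.
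\end{maintheorem}

Take $B$ and $F$ to be round spheres. The product metric has positive Ricci curvature and non-negative sectional curvature, and curvature depends continuously on the metric in the $C^2$ topology. This gives:

\begin{maincor}
\label{MC:curvature}
For every $\delta>0$, there is a real analytic metric on $S^2\times S^2$, $\delta$-close in the $C^2$ sense to the product of unit spheres, with positive Ricci curvature and sectional curvature $\geq-\delta$, which admits a Riemannian submersion onto the unit sphere $S^2$ that is not of class $C^2$.
\end{maincor}

Thus the smoothness theorem of Lytchak and Wilking does not extend to positive Ricci curvature, nor to almost non-negative sectional curvature. This remains so for simply connected, real analytic manifolds with bounded geometry.

\subsection*{Submersions onto the circle}

The metrics constructed for Theorems \ref{MT:base} and \ref{MT:product} also admit smooth Riemannian submersions onto $B$, and the singularities of $P$ lie on a hypersurface. The next two results show that neither feature is necessary.

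\begin{maintheorem}
\label{MT:only}
There is a real analytic metric on the $2$-torus which admits a Riemannian submersion onto $\R/\Z$, but admits none of class $C^2$.
\end{maintheorem}

\begin{maintheorem}
\label{MT:nowhere}
Every $C^\infty$-neighborhood of the standard flat metric on $\R^2/\Z^2$ contains a metric that admits a Riemannian submersion $u$ onto $\R/\Z$ with the following properties. The map $u$ is of class $C^2$. It is not of class $C^{2,\alpha}$ on any non-empty open set, for any $\alpha>0$. No fiber of $u$ contains a smooth arc.
\end{maintheorem}

In contrast, on a complete manifold of non-negative sectional curvature, the fibers of a Riemannian submersion are smooth on an open dense subset of the total space, see \cite[Theorem 1.6]{LW24}. Theorem \ref{MT:nowhere} also yields nowhere smooth submersions onto other bases, including all round spheres:

\begin{maincor}
\label{MC:nowhere}
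Let $B$ be a closed Riemannian manifold with a non-trivial isometric circle action. Then $B\times \R^2/\Z^2$ has a Riemannian metric that admits a $C^2$ Riemannian submersion onto $B$ which is not of class $C^{2,\alpha}$ on any non-empty open set, for any $\alpha>0$.
\end{maincor}

A Riemannian submersion onto the circle is a circle-valued solution of the eikonal equation $|du|=1$. The graph of $du$ is then invariant under the geodesic flow, so these results have close relatives in Hamiltonian dynamics. In that setting, the $C^{1,1}$ regularity of $C^1$ solutions of the Hamilton--Jacobi equation was established by Fathi \cite{Fat03}. The separatrix of the pendulum is the classical example of an invariant graph with a corner, and it is the model for Theorem \ref{MT:only}. For the more delicate problem of non-differentiable invariant curves of twist maps with irrational rotation number, see \cite{Arn11, AF22, Wan26}. The geometric problem has the additional requirements that the Hamiltonian be a Riemannian metric, and that $du$ have integral periods.

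We do not know whether the two kinds of singularities found here can be combined:

\begin{question}
Is there a Riemannian submersion between closed Riemannian manifolds which is not of class $C^2$ on any non-empty open set?
\end{question}

\subsection*{Sketch of the proofs}

Let $\Phi_s$ be the flow of a Killing field $K$ on $B$, and let $\varphi$ be a $C^1$ function on $F$. The map $(b,x)\mapsto\Phi_{\varphi(x)}(b)$ becomes a Riemannian submersion once we subtract $|d\varphi|^2K\otimes K$ from the dual of the product metric on $B\times F$. This change is of the same type as a Cheeger deformation \cite{Che73}, with the opposite sign. The point is that the new metric depends on $\varphi$ only through $|d\varphi|^2$, which may be smooth even though $\varphi$ is not. An example is $\varphi=h|h|$, with $h$ smooth. This proves Theorem \ref{MT:product}.

For Theorem \ref{MT:base}, we replace the Killing field with the geodesic flow on the unit tangent bundle of $B$. This flow need not preserve any metric. However, for each small $s$ there is a single metric that makes the foot point maps at both times $s$ and $-s$ into Riemannian submersions, and this is all that the construction needs.

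Theorem \ref{MT:only} is proved by an explicit computation on a torus of revolution. For Theorem \ref{MT:nowhere}, we use approximation by periodic flows and a Baire category argument, in the manner of Anosov--Katok \cite{AK70} and Fathi--Herman \cite{FH77}. When all horizontal geodesics are closed, we create a large third derivative of $u$ at a prescribed point, by perturbing $du$ with a function of the form $\sqrt{\eta+\sin^2}$. Only the square of this function affects the smoothness of the metric. The linearization theorem of Herman and Yoccoz then returns us to a situation in which the step can be repeated.

\subsection*{Organization of the paper}
Section \ref{S:twisting} describes the twisting construction. It is applied to Killing fields and to geodesic flows in Section \ref{S:examples}, which proves Theorems \ref{MT:base} and \ref{MT:product}. Section \ref{S:revolution} contains the proof of Theorem \ref{MT:only}. Theorem \ref{MT:nowhere} and Corollary \ref{MC:nowhere} are proved in Section \ref{S:nowhere}.

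%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Twisting a submersion by a flow}
\label{S:twisting}

\subsection{Cometrics}
A \emph{cometric} on a manifold is a smooth inner product on its cotangent bundle. Cometrics correspond to Riemannian metrics by duality, and we write $g^{-1}$ for the cometric dual to $g$. A vector field $Z$ defines a non-negative bilinear form $Z\otimes Z$ on covectors, by $(\zeta,\zeta')\mapsto\zeta(Z)\zeta'(Z)$.

A linear map between Euclidean spaces is surjective and isometric on the orthogonal complement of its kernel if and only if its transpose is an isometric embedding. Therefore a $C^1$ map $P:M\to B$ is a Riemannian submersion if and only if
\begin{equation}
\label{E:criterion}
|P^*\xi|=|\xi| \qquad \text{for all } y\in M \text{ and } \xi\in T^*_{P(y)}B.
\end{equation}
For $B=\R/\Z$ this reads $|dP|=1$.

\subsection{The construction}

\begin{definition}
\label{D:datum}
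Let $B$ be a closed Riemannian manifold. A \emph{twisting datum} over $B$ consists of a closed manifold $N$, a smooth map $p:N\to B$, a smooth vector field $Z$ on $N$ with flow $\Phi_s$, and cometrics $\gamma_s$ on $N$ depending smoothly on $s\in(-s_0,s_0)$, such that, for all $|s|<s_0$:
\begin{enumerate}[(a)]
\item $\gamma_{-s}=\gamma_s$;
\item the map $p_s=p\circ\Phi_s$ is a Riemannian submersion from $(N,\gamma_s)$ onto $B$.
\end{enumerate}
We call the datum \emph{analytic} if $N$, $p$, $Z$ and the family $\gamma_s$ are real analytic.
\end{definition}

Fix a twisting datum, a closed Riemannian manifold $(F,g_F)$ of positive dimension, and an integer $k\geq1$. Choose a smooth function $h$ on $F$ with a zero $x_0$ at which $dh\neq 0$, and put
\[ f=h^{k+1},\qquad \varphi=h^k|h|. \]
The function $t\mapsto t^k|t|$ has $k$-th derivative $(k+1)!\,|t|$. Hence $\varphi$ is of class $C^{k,1}$, and is not $C^{k+1}$ on any neighborhood of $x_0$. Moreover, at every point of $F$,
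\begin{equation}
\label{E:sign}
|\varphi|=|f| \qquad\text{and}\qquad |d\varphi|=|df|.
\end{equation}

For small $\varepsilon>0$, define a symmetric bilinear form on $T^*_{(y,x)}(N\times F)=T_y^*N\oplus T_x^*F$, and a map $P_\varepsilon:N\times F\to B$, by
\begin{align}
\label{E:cometric}
\gamma^\varepsilon&=\big(\gamma_{\varepsilon f(x)}-\varepsilon^2|df_x|^2\,Z\otimes Z\big)\oplus g_F^{-1},\\
\label{E:map}
P_\varepsilon(y,x)&=p\big(\Phi_{\varepsilon\varphi(x)}(y)\big).
\end{align}
Note that the first formula involves the smooth function $f$, while the second involves $\varphi$.

\begin{lemma}
\label{L:twist}
For all sufficiently small $\varepsilon>0$:
\begin{enumerate}[(a)]
\item $\gamma^\varepsilon$ is a cometric on $N\times F$, and it converges smoothly to $\gamma_0\oplus g_F^{-1}$ as $\varepsilon\to0$. It is real analytic if the datum, $(F,g_F)$ and $h$ are.
\item $P_\varepsilon$ is a Riemannian submersion of class $C^{k,1}$ with respect to $\gamma^\varepsilon$.
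\item If $y_0\in N$ satisfies $dp(Z_{y_0})\neq0$, then the fiber of $P_\varepsilon$ over $p(y_0)$ is not a $C^{k+1}$ submanifold. In particular $P_\varepsilon$ is not of class $C^{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By compactness, for small $\varepsilon$ we have $\varepsilon|f|<s_0$, and $\gamma^\varepsilon$ is positive definite. The remaining claims can be read off from \eqref{E:cometric}.

(b) The map $P_\varepsilon$ is $C^{k,1}$ because $\varphi$ is. Fix $(y,x)\in N\times F$ and let $s=\varepsilon\varphi(x)$. Since $\partial_s\Phi_s(y)=d\Phi_s(Z_y)$, we have
\[ dP_\varepsilon(Y,X)=dp_s\big(Y+\varepsilon\, d\varphi(X)\,Z_y\big) \qquad\text{for } Y\in T_yN,\ X\in T_xF. \]
Let $\xi$ be a covector at $P_\varepsilon(y,x)$, and put $\zeta=p_s^*\xi\in T_y^*N$. Then
\[ P_\varepsilon^*\xi=\big(\zeta,\ \varepsilon\,\zeta(Z)\,d\varphi\big). \]
By \eqref{E:sign} and Definition \ref{D:datum}(a), we have $\gamma_{\varepsilon f(x)}=\gamma_s$. Therefore
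\[ |P_\varepsilon^*\xi|^2=\gamma_s(\zeta,\zeta)-\varepsilon^2|df|^2\zeta(Z)^2+\varepsilon^2|d\varphi|^2\zeta(Z)^2=\gamma_s(\zeta,\zeta)=|\xi|^2, \]
where we used \eqref{E:sign} again, and then Definition \ref{D:datum}(b). This is \eqref{E:criterion}.

(c) Let $L$ be the fiber over $p(y_0)$, and suppose it is a $C^{k+1}$ submanifold. Both $\varphi$ and $d\varphi$ vanish at $x_0$. So $L$ contains $(y_0,x_0)$, and its tangent space there is $\ker dp_{y_0}\oplus T_{x_0}F$.

Let $m=\dim N-\dim B$. Since $Z_{y_0}\notin\ker dp_{y_0}$, a flow box for $Z$ provides a smooth map $q$ from a neighborhood of $y_0$ to $\R^m$, which is constant along the flow lines of $Z$ in the box, and whose differential is an isomorphism on $\ker dp_{y_0}$. By the Inverse Function Theorem, $(y,x)\mapsto(q(y),x)$ restricts to a $C^{k+1}$ diffeomorphism from a neighborhood of $(y_0,x_0)$ in $L$ onto an open subset of $\R^m\times F$.

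For $x$ near $x_0$, the point $(\Phi_{-\varepsilon\varphi(x)}(y_0),x)$ belongs to $L$, and is mapped to $(q(y_0),x)$. Hence $x\mapsto\Phi_{-\varepsilon\varphi(x)}(y_0)$ is of class $C^{k+1}$ near $x_0$. As $s\mapsto\Phi_s(y_0)$ is a smooth immersion, it follows that $\varphi$ is $C^{k+1}$ near $x_0$, a contradiction. Finally, the fibers of a $C^{k+1}$ submersion are $C^{k+1}$ submanifolds, so $P_\varepsilon$ is not $C^{k+1}$.
\end{proof}

\begin{remark}
\label{R:smooth}
The computation in (b) remains valid if $\varphi$ is replaced with $f$ in \eqref{E:map}. Thus $\gamma^\varepsilon$ also admits a smooth Riemannian submersion onto $B$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Killing fields and geodesic flows}
\label{S:examples}

\subsection{Bases with a Killing field}

\begin{proof}[Proof of Theorem \ref{MT:product}]
Let $K$ be a non-zero Killing field on $B$. Take $N=B$, $p=\operatorname{Id}$, $Z=K$, and $\gamma_s=g_B^{-1}$ for all $s$. The maps $p_s=\Phi_s$ are isometries, so this is a twisting datum. Now apply Lemma \ref{L:twist}, with $y_0$ any point where $K\neq0$. Note that $\gamma_0\oplus g_F^{-1}$ is dual to the product metric.

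Assume $B$ and $F$ are real analytic. Then $K$ is real analytic, since it solves the elliptic equation $\nabla^*\nabla K=\operatorname{Ric}(K)$. Similarly, a non-constant eigenfunction of the Laplacian of $F$ is real analytic. Subtracting from it a regular value in its image, which exists by Sard's Theorem, we obtain a real analytic choice of $h$. So $\gamma^\varepsilon$ is real analytic by Lemma \ref{L:twist}(a).
\end{proof}

\begin{example}
For Corollary \ref{MC:curvature}, let $B=F=S^2\subset\R^3$, let $K$ generate the rotations about the vertical axis, and let $h$ be the height function. The cometric is
\[ \big(g_{S^2}^{-1}-4\varepsilon^2h^2(1-h^2)\,K\otimes K\big)\oplus g_{S^2}^{-1}, \]
where $K$ lives on the first factor and $h$ on the second. The submersion sends $(b,x)$ to the rotation of $b$ by the angle $\varepsilon h(x)|h(x)|$.
\end{example}

\subsection{Arbitrary bases}

\begin{lemma}
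\label{L:geodesic}
Let $B$ be a closed Riemannian manifold of dimension at least two. Let $N$ be its unit tangent bundle, $p:N\to B$ the foot point map, and $Z$ the generator of the geodesic flow. Then there are cometrics $\gamma_s$ on $N$ that complete $(N,p,Z)$ to a twisting datum. This datum is analytic if $B$ is real analytic.
\end{lemma}

\begin{proof}
For $v\in N$, let $c_v$ be the geodesic with initial velocity $v$, and let $\J_v$ be the space of Jacobi fields along $c_v$ that are orthogonal to $c_v'$. There is a standard decomposition $T_vN=\R Z_v\oplus\J_v$, depending smoothly on $v$, with respect to which
\[ dp_s(\lambda Z_v+J)=\lambda\, c_v'(s)+J(s). \]
We use parallel transport along $c_v$ to identify $T_{c_v(s)}B$ with $\R\oplus v^\perp$. Each $J\in\J_v$ then becomes a curve in $v^\perp$.

Define linear maps $a_s,b_s:\J_v\to v^\perp$ by
\[ a_s(J)=\frac{J(s)+J(-s)}{2},\qquad b_s(J)=\frac12\int_{-1}^1J'(s\tau)\,d\tau. \]
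Both are even in $s$. They depend smoothly on $(s,v)$, and analytically if $B$ is real analytic. Since $s\,b_s(J)=(J(s)-J(-s))/2$, we have
\begin{equation}
\label{E:split}
J(s)=a_s(J)+s\,b_s(J).
\end{equation}
At $s=0$, the map $(a_s,b_s):\J_v\to v^\perp\oplus v^\perp$ is the isomorphism $J\mapsto(J(0),J'(0))$. By compactness of $N$, there is $s_0\in(0,1)$ such that it is an isomorphism for all $|s|<s_0$ and all $v$. For such $s$, the formula
\[ \|\lambda Z_v+J\|_s^2=\lambda^2+\frac{|a_s(J)|^2}{1-s^2}+|b_s(J)|^2 \]
defines a Riemannian metric on $N$. Let $\gamma_s$ be the dual cometric. Clearly $\gamma_{-s}=\gamma_s$.

It remains to check Definition \ref{D:datum}(b). Use $(\lambda,a_s,b_s)$ as linear coordinates on $T_vN$. By \eqref{E:split}, the differential $dp_s$ is given by $(\lambda,a,b)\mapsto(\lambda,a+sb)$. Hence it pulls a covector $(\xi_0,\xi)\in\R\oplus v^\perp$ back to $(\xi_0,\xi,s\xi)$. The squared $\gamma_s$-norm of the latter is
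\[ \xi_0^2+(1-s^2)|\xi|^2+|s\xi|^2=\xi_0^2+|\xi|^2. \]
By \eqref{E:criterion}, $p_s$ is a Riemannian submersion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:base}]
If $n\geq2$, take the twisting datum from Lemma \ref{L:geodesic}. Here $N$ is closed, of dimension $2n-1$, and $dp(Z_v)=v\neq0$ for every $v\in N$. If $n=1$, then $B$ is a circle, and we take the datum from the proof of Theorem \ref{MT:product}, with $K$ a unit vector field.

In both cases $\dim N=2n-1$, and $dp(Z)$ vanishes nowhere. Let $F=\R/2\pi\Z$, $h(x)=\sin x$, and $M=N\times F$. The result follows from Lemma \ref{L:twist}, whose part (c) applies to every fiber.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A torus with no smooth submersion onto $\R/\Z$}
\label{S:revolution}

To get rid of the smooth submersion in Remark \ref{R:smooth}, we twist by a function that winds around the base.

\begin{proof}[Proof of Theorem \ref{MT:only}]
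Fix a real number $\ell>\pi/2$ which is not an integer, and put $\kappa=\pi/(2\ell)<1$. On $M=\R/\Z\times\R/\ell\Z$, with coordinates $(\theta,x)$, consider the real analytic metric
\[ g=\frac{d\theta^2}{1-w(x)}+dx^2,\qquad\text{where } w(x)=\kappa^2\sin^2(\pi x/\ell). \]
A $C^1$ map $v:M\to\R/\Z$ is a Riemannian submersion if and only if
\begin{equation}
\label{E:eikonal}
(1-w)\,v_\theta^2+v_x^2=1.
\end{equation}
The function $\varphi(x)=\int_0^x\kappa|\sin(\pi t/\ell)|\,dt$ satisfies $\varphi(x+\ell)=\varphi(x)+1$. So $\theta+\varphi(x)$ is a well-defined map $M\to\R/\Z$, and it solves \eqref{E:eikonal}.

Suppose now that $v$ is a $C^2$ solution of \eqref{E:eikonal}. Let $d_1$ and $d_2$ be the degrees of $v$ on the $\theta$-circles and on the $x$-circles. On the circle $x=0$ we have $|v_\theta|\leq1$, and thus $|d_1|\leq1$.

Assume $d_1=0$. Then $dv-(d_2/\ell)\,dx$ is the differential of a real-valued function on $M$. At a maximum of this function, \eqref{E:eikonal} gives $|d_2|=\ell$. This is impossible, because $\ell$ is not an integer.

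Therefore, after changing the sign of $v$ if necessary, $d_1=1$. Together with $|v_\theta|\leq1$, this forces $v_\theta=1$ on the circle $x=0$. Differentiating \eqref{E:eikonal} with respect to $\theta$ gives $\scal{\nabla v,\nabla v_\theta}=0$, so $v_\theta$ is constant along the flow lines of $\nabla v$. If $|v_\theta|=c<1$ on some flow line, then along it
\[ \dot x^2=v_x^2=1-(1-w)c^2\geq1-c^2>0. \]
Such a flow line would meet the circle $x=0$, where $v_\theta=1$, a contradiction. Hence $|v_\theta|\geq1$ everywhere, and so $v_\theta\geq1$, because $M$ is connected. Since the mean of $v_\theta$ on each $\theta$-circle is $d_1=1$, we conclude that $v_\theta\equiv1$.

It follows that $v_x$ is a continuous function on $\R/\ell\Z$ with $v_x^2=w$. The only zero of $w$ is $x=0$, and its complement in $\R/\ell\Z$ is connected. Thus $v_x=\pm\kappa|\sin(\pi x/\ell)|$, with a constant sign. This function is not differentiable at $x=0$, contradicting the assumption that $v$ is $C^2$.
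\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nowhere smooth submersions}
\label{S:nowhere}

Let $\T=\R^2/\Z^2$, with coordinates $(\theta,x)$. Distances and second derivatives $D^2$ on $\T$ always refer to the standard flat metric $g_0$. For a $C^2$ map $u:\T\to\R/\Z$, an open ball $W\subset\T$, and $\alpha\in(0,1]$, let
\[ [u]_{W,\alpha}=\sup_{y\neq y'\in W}\frac{|D^2u(y)-D^2u(y')|}{d(y,y')^\alpha}\in[0,\infty]. \]

\subsection{Linear pairs}

\begin{definition}
A \emph{pair} $(g,u)$ consists of a Riemannian metric $g$ on $\T$ and a $C^2$ map $u:\T\to\R/\Z$, homotopic to $\theta$, such that $|du|_g=1$. We topologize pairs using the $C^\infty$ topology for $g$ and the $C^2$ topology for $u$.

A pair is called \emph{linear} if $u$ is smooth, and there is a smooth, closed, nowhere vanishing $1$-form $\omega$ with $\omega(\nabla^gu)=0$. A linear pair is called \emph{periodic} if one can take $\omega=d\xi$ for a smooth map $\xi:\T\to\R/\Z$.
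\end{definition}

For example, $(g_0,\theta)$ is periodic, with $\xi=x$. In a linear pair the forms $du$ and $\omega$ are orthogonal, so
\begin{equation}
\label{E:normalform}
g=du^2+G\,\omega^2
\end{equation}
for a smooth positive function $G$. Conversely, if $u$ is smooth and homotopic to $\theta$, and $\omega$ is smooth and closed with $du\wedge\omega$ nowhere zero, then \eqref{E:normalform} defines a linear pair.

\begin{lemma}
\label{L:periodic}
Every linear pair is a limit of periodic pairs.
\end{lemma}

\begin{proof}
Write $g$ as in \eqref{E:normalform}. We have $[du]=[d\theta]$ in cohomology, and $\int_\T du\wedge\omega\neq0$. Hence $[\omega]=c_1[d\theta]+c_2[dx]$ with $c_2\neq0$. Let $\omega_t=\omega+t\,du$ and $g_t=du^2+G\,\omega_t^2$. The pairs $(g_t,u)$ are linear, and converge to $(g,u)$ as $t\to0$. Whenever $(c_1+t)/c_2$ is rational, a non-zero multiple of $\omega_t$ has integral periods, and then $(g_t,u)$ is periodic.
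\end{proof}

To recognize linear pairs, we use the following theorem of Herman and Yoccoz. Recall that a real number $\rho$ is \emph{Diophantine} if there are $c,\tau>0$ such that $|\rho-i/j|\geq c\,j^{-\tau}$ for all integers $i$ and $j\geq1$. Such numbers are irrational, and are dense in $\R$.

\begin{theorem}[\cite{Her79, Yoc84}]
\label{T:HY}
A smooth orientation-preserving diffeomorphism of the circle with Diophantine rotation number is smoothly conjugate to a rotation.
\end{theorem}

\begin{lemma}
\label{L:linear}
Let $(g,u)$ be a pair with $u$ smooth, and let $Y$ be a smooth vector field which is a positive multiple of $\nabla^gu$. Let $\Sigma\subset\T$ be a smooth embedded circle which is transverse to $Y$, and is met by every forward and every backward orbit of $Y$. If the first return map of $\Sigma$ preserves orientation and has Diophantine rotation number, then $(g,u)$ is linear.
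\end{lemma}

\begin{proof}
By Theorem \ref{T:HY}, the return map preserves a smooth nowhere vanishing $1$-form $\omega_0$ on $\Sigma$. Near any point of $\T$, following the flow of $Y$ until it meets $\Sigma$ defines a smooth submersion to $\Sigma$, and any two such submersions differ locally by a power of the return map. Hence the pull-backs of $\omega_0$ fit together to form a smooth $1$-form $\omega$ on $\T$. It vanishes nowhere, annihilates $Y$, and is closed because $\Sigma$ is one-dimensional.
\end{proof}

\subsection{The perturbation}

\begin{lemma}
\label{L:perturb}
Let $(g,u)$ be a periodic pair, $W\subset\T$ an open ball, $\alpha\in(0,1]$, and $R>0$. Then every neighborhood of $(g,u)$ contains a linear pair $(\tilde g,\tilde u)$ with $[\tilde u]_{W,\alpha}>R$.
\end{lemma}

\begin{proof}
Write $g=du^2+G\,d\xi^2$. Let $y_0$ be the center of $W$. Adding a constant to $\xi$, we may assume $\xi(y_0)=0$.

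For $\eta\in[0,1]$, consider the function on $\R/\Z$ given by
\[ \psi_\eta(t)=\sqrt{\eta+\sin^2(\pi t)}, \]
and let $\mu_\eta=\int_0^1\psi_\eta$. Let $\varphi_\eta:\R/\Z\to\R$ be the primitive of $\psi_\eta-\mu_\eta$ that vanishes at $0$. We have $0\leq\psi_\eta\leq\sqrt2$ and $0<\mu_\eta\leq\sqrt2$. For $\eta>0$, the function $\psi_\eta$ is smooth and positive, and
\begin{equation}
\label{E:psiprime}
\psi_\eta'(t)=\frac{\pi\sin(\pi t)\cos(\pi t)}{\psi_\eta(t)},\qquad\text{so that}\quad|\psi_\eta'|\leq\pi.
\end{equation}
We also write $\psi_\eta$, $\psi'_\eta$ and $\varphi_\eta$ for the compositions of these functions with $\xi$. For $\varepsilon>0$ and $\eta\in(0,1]$, define
\[ \tilde u=u+\varepsilon\varphi_\eta,\qquad \beta=du-\varepsilon\mu_\eta\,d\xi,\qquad
\tilde g=\Big(1+\frac{\varepsilon^2\psi_\eta^2}{G}\Big)\big(\beta^2+G\,d\xi^2\big). \]
Since $\beta\wedge d\xi=du\wedge d\xi$ vanishes nowhere, $\tilde g$ is a Riemannian metric. Moreover,
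\begin{equation}
\label{E:du}
d\tilde u=\beta+\varepsilon\psi_\eta\,d\xi.
\end{equation}
The squared norm of this form with respect to $\beta^2+G\,d\xi^2$ is $1+\varepsilon^2\psi_\eta^2/G$, so $|d\tilde u|_{\tilde g}=1$. Thus $(\tilde g,\tilde u)$ is a pair, and $\tilde u$ is smooth. We choose the parameters in three steps.

\smallskip
\emph{Step 1: choice of $\varepsilon$.}
The metric $\tilde g$ depends on $\eta$ only through the bounded constant $\mu_\eta$ and the function $\psi_\eta^2=\eta+\sin^2(\pi\xi)$. Each derivative of the latter is bounded independently of $\eta$. Hence $\tilde g\to g$ smoothly as $\varepsilon\to0$, uniformly in $\eta\in(0,1]$. By \eqref{E:psiprime}, the functions $\varphi_\eta$ are bounded in $C^2$, so also $\tilde u\to u$ in $C^2$, uniformly in $\eta$. We fix $\varepsilon>0$ so small that $(\tilde g,\tilde u)$ lies in the given neighborhood for all $\eta\in(0,1]$.

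\smallskip
\emph{Step 2: the seminorm $[\tilde u]_{W,\alpha}$ tends to infinity as $\eta\to0$.}
We have
\[ D^2\tilde u=D^2u+\varepsilon(\psi_\eta-\mu_\eta)\,D^2\xi+\varepsilon\psi_\eta'\,d\xi\otimes d\xi. \]
By \eqref{E:psiprime}, the first two terms are Lipschitz, with constants independent of $\eta$. Since $d\xi\neq0$ at $y_0$, for all small $\eta$ there is a point $y_\eta\in W$ with
\[ \xi(y_\eta)=\tfrac1\pi\arcsin\sqrt\eta\qquad\text{and}\qquad d(y_0,y_\eta)\leq C\sqrt\eta. \]
Here and below, $C$ and $c$ denote positive constants independent of $\eta$. Again by \eqref{E:psiprime}, the function $\psi_\eta'$ vanishes at $y_0$, and equals $\pi\sqrt{(1-\eta)/2}$ at $y_\eta$. Therefore
\[ |D^2\tilde u(y_\eta)-D^2\tilde u(y_0)|\geq c\,\varepsilon-C\sqrt\eta \]
for all small $\eta$, which proves the claim.

\smallskip
\emph{Step 3: the pair $(\tilde g,\tilde u)$ is linear for some arbitrarily small values of $\eta$.}
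The map $(u,\xi):\T\to\R^2/\Z^2$ is a local diffeomorphism, and hence a covering. So lifts of $u$ and $\xi$ form global coordinates on the universal cover of $\T$, in which $\T=\R^2/\Lambda$ for a lattice $\Lambda\subset\Z^2$. Since $u$ is homotopic to $\theta$, the first coordinate maps $\Lambda$ onto $\Z$. Thus $\Lambda$ has a basis of the form $(1,r)$, $(0,m)$, with integers $r$ and $m\geq1$. The fiber $\Sigma=u^{-1}(0)$ is the circle $\R/m\Z$, with coordinate $\xi$.

By \eqref{E:du}, the $\tilde g$-gradient of $\tilde u$ is a positive multiple of the vector field on which $\beta$ takes the value $1$ and $d\xi$ takes the value $\varepsilon\psi_\eta/G$. Since $du=\beta+\varepsilon\mu_\eta\,d\xi$, it is a positive multiple of
\[ Y_\eta=\partial_u+b_\eta\,\partial_\xi,\qquad\text{where}\quad b_\eta=\frac{\varepsilon\psi_\eta}{G+\varepsilon^2\mu_\eta\psi_\eta}. \]
This formula makes sense for $\eta=0$ as well. The fields $Y_\eta$, for $\eta\in[0,1]$, are uniformly Lipschitz and depend continuously on $\eta$ in the $C^0$ topology. So their flows depend continuously on $\eta$.

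On the universal cover, the time-one map of $Y_\eta$ sends $(0,t)$ to a point $(1,H_\eta(t))$, where $H_\eta$ is an increasing homeomorphism of $\R$. The first return map of $\Sigma=\R/m\Z$ is induced by $t\mapsto H_\eta(t)-r$. Let $\rho(\eta)\in\R$ be the rotation number of this lift, normalized so that translation by $m$ has rotation number $1$. It is a continuous function of $\eta\in[0,1]$.

The function $b_0$ vanishes on the lines $\xi\in\Z$. So $H_0$ fixes every integer, and $\rho(0)=-r/m$. For $\eta>0$ we have $H_\eta(t)\geq t+\min b_\eta$ for all $t$, with $\min b_\eta>0$, and hence $\rho(\eta)>-r/m$. By the Intermediate Value Theorem, there are arbitrarily small $\eta>0$ for which $\rho(\eta)$ is Diophantine. For these values, $(\tilde g,\tilde u)$ is linear by Lemma \ref{L:linear}.

\smallskip
By Step 2, any sufficiently small such $\eta$ gives the required pair.
\end{proof}

\subsection{The category argument}

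\begin{proof}[Proof of Theorem \ref{MT:nowhere}]
Riemannian metrics on $\T$ form an open subset of a Fr\'echet space, and the $C^2$ maps $\T\to\R/\Z$ homotopic to $\theta$ form a complete metric space. The condition $|du|_g=1$ is closed. Hence the space of pairs is completely metrizable, and so is the closure $\X$ of the set of linear pairs. Note that $(g_0,\theta)\in\X$.

Let $W_1,W_2,\ldots$ be open balls that form a basis of the topology of $\T$. For $i,j\geq1$, let
\[ \mathcal{O}_{i,j}=\big\{(g,u)\in\X \ \big|\ [u]_{W_i,1/j}>j\big\}. \]
This set is open, because $[u]_{W_i,1/j}$ is a supremum of continuous functions of $u\in C^2$. It is dense in $\X$ by Lemmas \ref{L:periodic} and \ref{L:perturb}. By Baire's Theorem, the intersection of all the sets $\mathcal{O}_{i,j}$ contains pairs $(g,u)$ arbitrarily close to $(g_0,\theta)$. For such a pair, $u$ is a $C^2$ Riemannian submersion $(\T,g)\to\R/\Z$.

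Suppose $u$ is of class $C^{2,\alpha}$ on a non-empty open set, with $0<\alpha\leq 1$. Then $[u]_{W_i,\alpha}<\infty$ for some $i$. The diameter of $(\T,g_0)$ is less than $1$, so for all $j\geq1/\alpha$ we obtain
\[ j<[u]_{W_i,1/j}\leq[u]_{W_i,\alpha}, \]
which is absurd.

Finally, suppose a fiber $u^{-1}(t_0)$ contains a smooth arc. Along this arc, $\nabla^g u$ is a unit normal field, and hence it is a smooth field $\nu$. Since $u$ is $C^2$ with $|du|_g=1$, the flow lines of $\nabla^g u$ are unit speed geodesics. Thus $u(\exp_y(t\nu_y))=t_0+t$ for all $y$ in the arc. The map $(y,t)\mapsto\exp_y(t\nu_y)$ is a smooth local diffeomorphism near $t=0$. So $u$ is smooth on a non-empty open set, contradicting the previous paragraph.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MC:nowhere}]
Let $\Phi_s$, for $s\in\R/\Z$, denote the circle action on $(B,g_B)$, and let $K$ be its generator. Let $g$ and $u$ be as in Theorem \ref{MT:nowhere}. For small $\varepsilon>0$, the formula
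\[ \big(g_B^{-1}-\varepsilon^2K\otimes K\big)\oplus\varepsilon^2g^{-1} \]
defines a cometric on $B\times\T$. Consider the $C^2$ map $P(b,y)=\Phi_{u(y)}(b)$. As in the proof of Lemma \ref{L:twist}(b), for a covector $\xi$ at $P(b,y)$ we have $P^*\xi=(\zeta,\zeta(K)\,du)$, where $\zeta=\Phi_{u(y)}^*\xi$. Therefore
\[ |P^*\xi|^2=|\xi|^2-\varepsilon^2\zeta(K)^2+\varepsilon^2\zeta(K)^2|du|_g^2=|\xi|^2, \]
and $P$ is a Riemannian submersion.

The zero set of the non-trivial Killing field $K$ is nowhere dense. So every non-empty open subset of $B\times\T$ contains a set of the form $\{b\}\times W$, with $K_b\neq0$ and $W$ an open ball. The orbit map $s\mapsto\Phi_s(b)$ is a smooth immersion. Hence, if $P$ were of class $C^{2,\alpha}$ on that open subset, then $u$ would be of class $C^{2,\alpha}$ on a non-empty open subset of $W$, contradicting Theorem \ref{MT:nowhere}.
\end{proof}

\end{document}
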